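\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\jx}{\langle\xi\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Inviscid limit for a rough vortex patch]{A short proof of the inviscid limit for a rough vortex patch in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier-Stokes flow in the half-plane with the no-slip condition, starting from a bounded vorticity whose compact support does not meet the boundary. Huang, Wang, Yue and Zhang proved that, for a short time, its $L^p$ distance to the Euler flow is $O(\nu^{\frac1{4p}-C't})$, $2\le p<\infty$. We give a short proof of their theorem and improve the rate to $O(\nu^{\frac1{2p}})$. The vorticity is split into a passive scalar, a boundary layer and a remainder. The passive scalar obeys the maximum principle, the boundary layer is given by the contraction principle in a single Banach space, and the remainder is exponentially small. Neither a Kato-type criterion nor a Prandtl expansion is needed.
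\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit $\nu\to0$ for the Navier-Stokes equations in $\R^2_+=\{(x,y):y>0\}$,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\pa_tU-\nu\Delta U+U\cdot\nabla U+\nabla p=0,\qquad \dv U=0,\\
&U|_{y=0}=0,\qquad U|_{t=0}=U_0,
\end{aligned}
\right.
\end{equation}
where $U=(u,v)$ and $0<\nu\le1$. The expected limit $U^e=(u^e,v^e)$ solves the Euler equations
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
&\pa_tU^e+U^e\cdot\nabla U^e+\nabla p^e=0,\qquad \dv U^e=0,\\
&v^e|_{y=0}=0,\qquad U^e|_{t=0}=U_0.
\end{aligned}
\right.
\end{equation}
We write $\omega=\curl U=\pa_xv-\pa_yu$ and $(Z_1,Z_2)^\perp=(-Z_2,Z_1)$. The Biot-Savart operator is $K=\nabla^\perp\Delta_D^{-1}$, where $\Delta_D$ is the Dirichlet Laplacian. The initial velocity is $U_0=K\omega_0$ with $\omega_0$ bounded and compactly supported. In general it slips along the boundary. Throughout, $U$ is the Leray solution and $U^e$ is the Yudovich solution.

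We first recall what is known without a boundary. Constantin and Wu \cite{CW} obtained the $L^2$ rate $\nu^{1/2}$ for vortex patches. Chemin \cite{Che} treated general bounded vorticity, with a rate that deteriorates in time. Constantin, Drivas and Elgindi \cite{CDE} proved strong convergence of the vorticity in this class. These results use uniform $L^p$ bounds on $\omega$.

A no-slip wall creates vorticity of size $\nu^{-1/2}$ in a layer of width $\nu^{1/2}$, so these bounds fail for $p>1$. Sammartino and Caflisch \cite{SC} justified the limit for analytic data. Maekawa \cite{Mae} did so for regular vorticity vanishing near the wall; see also \cite{FTZ}. Nguyen and Nguyen \cite{NN} found a proof for analytic data that avoids the Prandtl expansion, and Kukavica, Vicol and Wang \cite{KVW} required analyticity only near the wall. For $\omega_0\in L^\infty_c$ supported in $\{20\le y\le30\}$, Huang, Wang, Yue and Zhang \cite[Theorem 1.1]{HWYZ} proved that
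\begin{equation}\label{old}
\|U(t)-U^e(t)\|_{L^p}\le C\nu^{\frac1{4p}-C't},\qquad 2\le p<\infty,\quad 0\le t\le T_0.
\end{equation}
They combine a version of Kato's criterion \cite{Kato} with coupled analytic, weighted and $H^3$ estimates for $\omega$ in three overlapping regions. That framework has since been extended to a point vortex by Wang, Yue and Zhang \cite{WYZ}.

\subsection{Main results}

Our purpose is to give a short proof of \eqref{old}, in the following stronger form.

\begin{theorem}\label{main}
Let $\omega_0\in L^\infty_c(\R^2_+)$ with $\supp\omega_0\subseteq\{y\ge6\}$. There are $T_0>0$ and $C>0$, depending only on $\omega_0$, such that for all $0<\nu\le1$ and $2\le p\le\infty$,
\[
\|U(t)-U^e(t)\|_{L^p}\le C\nu^{\frac1{2p}},\qquad t\in[0,T_0].
\]
\end{theorem}

We add three comments.

\begin{itemize}
\item The theorem contains \eqref{old}, since $\nu^{\frac1{2p}}\le\nu^{\frac1{4p}-C't}$. The new rate is the $L^p$ size of a layer of unit amplitude and width $\nu^{1/2}$.

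\item The number $6$ is a normalization. By dilating $(t,x,y)$, the result holds for $\supp\omega_0\subseteq\{y\ge d\}$ and $\nu\le d/6$, for any $d>0$.

\item No result of \cite{HWYZ}, or of any other work on the inviscid limit, is used. Besides basic linear parabolic theory, we quote only the classical facts (F1)--(F4) in Appendix \ref{app}.
\end{itemize}

\subsection{Outline of the proof}

Constants denoted by $C$ or $C'$ depend only on $\omega_0$ unless stated otherwise. Let $\PP$ be the Leray projection onto $L^2_\sigma(\R^2_+)$. We compare both $U$ and $U^e$ with a solution $V$ of the Euler equations with a small force. The comparison with $U^e$ is the classical argument of Yudovich \cite{Yud}, used as in \cite{Che}.

\begin{proposition}\label{stab}
Let $T\le1$. Suppose that $V\in C([0,T];L^2_\sigma\cap H^1)$ satisfies
\begin{equation}\label{forced}
\begin{gathered}
\pa_tV+\PP(V\cdot\nabla V)=\PP E,\qquad V(0)=U_0,\\
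\sup_{[0,T]}\|V\|_{L^\infty}+\nu^{-\frac12}\|E\|_{L^2(0,T;L^2)}\le C_0.
\end{gathered}
\end{equation}
Then $\|V(t)-U^e(t)\|_{L^2}\le C\nu^{\frac12-C't}$ on $[0,T]$, where $C,C'>0$ depend only on $\omega_0$ and $C_0$.
\end{proposition}

The main step is the comparison with $U$.

\begin{proposition}\label{key}
There are $T\in(0,1]$ and $C_0$, depending only on $\omega_0$, such that for each $0<\nu\le1$ some $V$ as in Proposition \ref{stab} satisfies
\[
\|U(t)\|_{L^\infty}+\nu^{-\frac14}\|U(t)-V(t)\|_{L^2}\le C,\qquad t\in[0,T].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\le T_0:=\min\{T,1/(4C')\}$, the two propositions give $\|U-U^e\|_{L^2}\le C\nu^{1/4}$. Since $U$ and $U^e$ are uniformly bounded,
\[
\|U-U^e\|_{L^p}\le\|U-U^e\|_{L^2}^{2/p}\|U-U^e\|_{L^\infty}^{1-2/p}\le C\nu^{\frac1{2p}}.\qedhere
\]
\end{proof}

To prove Proposition \ref{key}, we write $U=V+B+W$ and treat the three terms one after another.

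First, we let $U$ transport $\omega_0$ as a diffusing passive scalar, cut this scalar off near the wall, and call its velocity $V$. The maximum principle bounds $V$. Near the wall $V$ is harmonic, hence analytic, however rough $\omega_0$ is.

Second, we construct a boundary layer $B$ that cancels the slip of $V$. Its transport term is switched off away from the wall, so it sees only the analytic part of $V$. In a suitable norm the Duhamel operator recovers both $\pa_x$ and $y\pa_y$, and the contraction principle applies directly. The initial layer is part of $B$ and needs no separate corrector.

Third, both cut-offs act where the corresponding vorticity is $O(e^{-c/\nu})$. The crudest stability estimate for $W$ loses a factor $e^{Ct/\nu}$, which is therefore harmless for a short time. As a result we never estimate an analytic norm, or a derivative, of the true vorticity $\omega$, and no matching between analytic and Sobolev regions is needed.

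Several ingredients are borrowed. The splitting into interior and boundary vorticity, with exponentially weak interaction, goes back to Maekawa \cite{Mae}. A related splitting at fixed viscosity is used by Dalibard and Gallay \cite{DG}. Analytic $L^1_y$ norms of the vorticity appear in \cite{NN,KVW}, and Gaussian weights are used to recover $y\pa_y$ in \cite{Mae,HWYZ,WYZ}. We reduce the Stokes problem to a heat equation as Ukai \cite{Ukai} does, encode Gaussian decay by exponential weights as Davies \cite{Dav} does, and use pointwise Fourier majorants in the spirit of \cite{LS}. The contribution of this paper is the decoupling just described, together with the norm of Section \ref{near}.

\section{Stability of the Yudovich solution}

\begin{proof}[Proof of Proposition \ref{stab}]
The difference $D=V-U^e$ is uniformly bounded and solves
\[
\pa_tD+\PP(V\cdot\nabla D+D\cdot\nabla U^e)=\PP E,\qquad D(0)=0.
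\]
Every term lies in $L^2(0,T;L^2)$. Put $z=\|D\|_{L^2}^2+\nu$ and $q=2+\log(1/\nu)$, so that $z^{-1/q}\le\nu^{-1/q}\le e$. Testing with $D$ and using H\"older's inequality and (F3), we get
\[
z'\le2\|\nabla U^e\|_{L^q}\|D\|_{L^\infty}^{2/q}\,z^{1-1/q}+z+\|E\|_{L^2}^2\le Cqz+\|E\|_{L^2}^2.
\]
Hence $z(t)\le C\nu e^{Cqt}\le C\nu^{1-Ct}$.
\end{proof}

\section{Decomposition and uniform bound of the velocity}

Fix smooth cut-off functions $\chi(y),\eta(y)$ with values in $[0,1]$ such that
\[
\chi=1\ \text{ for }y\le1,\qquad \chi=0\ \text{ for }y\ge2,\qquad
\eta=0\ \text{ for }y\le4,\qquad \eta=1\ \text{ for }y\ge5.
\]
We use the notation
\[
f_\xi(y)=\int_\R e^{-ix\xi}f(x,y)\,dx,\qquad \jx=1+|\xi|,\qquad \ell=\sqrt{\nu t}.
\]
Two observations let us pass from vorticity to velocity. If $\dv Z=0$, then $Z\cdot\nabla f=\dv(fZ)=\curl(fZ^\perp)$. Also, every divergence-free field in $C_c^\infty(\R^2_+)$ has the form $\nabla^\perp\varphi$ with $\varphi\in C_c^\infty(\R^2_+)$. So a velocity equation holds weakly, up to a pressure, as soon as its curl holds in the sense of distributions.

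\subsection{The interior vorticity}

Let $\theta$ solve the linear problem
\begin{equation}\label{theta}
\pa_t\theta+U\cdot\nabla\theta-\nu\Delta\theta=0,\qquad \theta|_{y=0}=0,\qquad \theta|_{t=0}=\omega_0,
\end{equation}
and set
\[
\Theta=\eta\theta,\qquad V=(V_1,V_2)=K\Theta,\qquad h=V_1|_{y=0}.
\]
Then
\begin{equation}\label{Theta}
(\pa_t+U\cdot\nabla-\nu\Delta)\Theta=(v\eta'+\nu\eta'')\theta-2\nu\pa_y(\eta'\theta)=\curl R_1,
\end{equation}
where
\[
R_1=\Big(2\nu\eta'\theta+\int_y^\infty(v\eta'+\nu\eta'')\theta\,dz,\ 0\Big).
\]

\begin{proposition}\label{interior}
The following statements hold for $0\le t\le1$.

\noindent{\rm(1)} We have $V\in C([0,1];L^2_\sigma\cap H^1)$, $V(0)=U_0$, and
\[
\|V(t)\|_{L^\infty}+\|\Theta(t)\|_{L^2}+\nu^{1/2}\|\nabla\Theta\|_{L^2(0,1;L^2)}\le C.
\]
{\rm(2)} The function $h_\xi$ is Lipschitz in $t$, and for $0<y\le2$,
\begin{equation}\label{Van}
|V_{1,\xi}(t,y)|+y^{-1}|V_{2,\xi}(t,y)|+\|h_\xi\|_{W^{1,\infty}(0,1)}\le Ce^{-\frac32|\xi|}.
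\end{equation}
{\rm(3)} If $\|U(s)\|_{L^\infty}\le M$ for $0<s\le t$, and $t\le\frac1{2M+2}$, then
\[
\|R_1(t)\|_{L^2}\le C(1+M)e^{-\frac1{2\nu}}.
\]
\end{proposition}

Parts (1) and (2) do not assume a uniform bound on $\|U\|_{L^\infty}$.

\subsection{The boundary layer}

\begin{proposition}\label{layer}
There is $T_1\in(0,1]$, depending only on $\omega_0$, such that the problem
\begin{equation}\label{beq}
(\pa_t-\nu\Delta)b=-\chi\,(V+B)\cdot\nabla b,\qquad B=Kb,\qquad (V+B)|_{y=0}=0
\end{equation}
has a distributional solution in $(0,T_1)\times\R^2_+$ satisfying
\begin{equation}\label{bbound}
\|b(t,\cdot,y)\|_{L^2_x\cap L^\infty_x}\le\frac C\ell e^{-\frac{y^2}{8\ell^2}},\qquad
\|B(t,\cdot,y)\|_{L^2_x\cap L^\infty_x}\le C\min\Big\{1,\frac\ell y\Big\}.
\end{equation}
\end{proposition}

Proposition \ref{layer} is deduced from \eqref{Van} in Section \ref{near}. Proposition \ref{interior} is proved in Section \ref{away}.

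\subsection{Proof of Proposition \ref{key}}

By Propositions \ref{interior} and \ref{layer}, we have $\|V\|_{L^\infty}+\|B\|_{L^\infty}\le M_0$ on $(0,T_1]$, with $M_0$ depending only on $\omega_0$. From \eqref{bbound} we also read off
\begin{equation}\label{bcons}
\|yb\|_{L^\infty}\le C,\quad \|b\|_{L^2}\le C\ell^{-\frac12},\quad \|B\|_{L^2}\le C\ell^{\frac12},\quad \|b\|_{L^2(y\ge1)}\le Ce^{-\frac1{8\nu t}}.
\end{equation}
Let $M=c_0\|U_0\|_{L^\infty}+M_0+2$, with $c_0$ as in (F1). This number depends only on $\omega_0$. For $T\le\min\{T_1,\frac1{2M+2}\}$ to be chosen, put
\[
T^*=\sup\{t\le T:\ \|U(s)\|_{L^\infty}\le M\text{ for }0<s\le t\}.
\]
By (F1), $T^*>0$.

\smallskip
\underline{Step 1: the equation of the remainder.}
Let $W=U-V-B$ and $\zeta=\curl W=\omega-\Theta-b$. The field $W$ is divergence free and vanishes on $y=0$. By (F1), (F4), Proposition \ref{interior}(1) and \eqref{bcons},
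\[
W\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_0),\qquad \lim_{t\to0}\|W(t)\|_{L^2}=0.
\]
We rewrite \eqref{beq} as
\begin{equation}\label{beq2}
(\pa_t+U\cdot\nabla-\nu\Delta)b=W\cdot\nabla b+(1-\chi)(V+B)\cdot\nabla b=\curl(bW^\perp+R_2),
\end{equation}
where
\[
R_2=(1-\chi)\,b\,(V+B)^\perp+\Big(\int_y^\infty\chi'\,(V_2+B_2)\,b\,dz,\ 0\Big).
\]
Since $\chi'$ is supported in $[1,2]$ and $T\le\frac14$, we have $\|R_2\|_{L^2}\le C\|b\|_{L^2(y\ge1)}\le Ce^{-\frac1{2\nu}}$.

Subtracting \eqref{Theta} and \eqref{beq2} from $(\pa_t+U\cdot\nabla-\nu\Delta)\omega=0$ gives
\[
(\pa_t-\nu\Delta)\zeta=-\curl F,\qquad F=\zeta U^\perp+bW^\perp+R_1+R_2.
\]
Hardy's inequality gives $\|bW\|_{L^2}\le\|yb\|_{L^\infty}\|W/y\|_{L^2}\le C\|\nabla W\|_{L^2}$. With Proposition \ref{interior}(3), this shows that
\begin{equation}\label{Fbound}
\|F\|_{L^2}\le C\big(\|\nabla W\|_{L^2}+e^{-\frac1{2\nu}}\big)\qquad\text{on }(0,T^*).
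\end{equation}
Thus $W$ is the finite energy solution of the Stokes system with zero initial data and force $-F\in L^2(0,T^*;L^2)$. If $A$ denotes the Stokes operator, then for almost every $t<T^*$,
\[
W(t)=-\int_0^te^{-\nu(t-s)A}\,\PP F(s)\,ds.
\]

\underline{Step 2: smallness of the remainder.}
The function $\mathcal N(t)=\|W(t)\|_{H^1}+\|W(t)\|_{L^\infty}$ is integrable on $(0,T^*)$. By (F2) and \eqref{Fbound},
\[
\mathcal N(t)\le C\int_0^t\frac{\mathcal N(s)+e^{-\frac1{2\nu}}}{\sqrt{\nu(t-s)}}\,ds.
\]
We insert this inequality into itself. Since $\int_r^t(t-s)^{-1/2}(s-r)^{-1/2}ds=\pi$ and $\nu,t\le1$, we obtain
\[
\mathcal N(t)\le\frac{C_1\sqrt t}{\nu}e^{-\frac1{2\nu}}+\frac{C_1}\nu\int_0^t\mathcal N(s)\,ds,
\]
with $C_1$ depending only on $\omega_0$. Choose $T$ so small that $C_1T\le\frac14$ and $C_1\sqrt T\,\sup_{\nu>0}\nu^{-2}e^{-\frac1{4\nu}}\le1$. Gronwall's lemma then gives
\begin{equation}\label{Wsmall}
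\mathcal N(t)\le C_1\sqrt T\,\nu^{-1}e^{-\frac1{4\nu}}\le\nu\qquad\text{for almost every }t<T^*.
\end{equation}
Hence $\|U(t)\|_{L^\infty}\le M_0+1\le M-1$ for these $t$. As $\|U(t)\|_{L^\infty}$ is continuous for $t>0$, it follows that $T^*=T$. Moreover,
\[
\|U-V\|_{L^2}\le\|B\|_{L^2}+\|W\|_{L^2}\le C\nu^{1/4}
\]
for almost every $t\in[0,T]$. The left side is continuous in $t$, so its bound holds for every $t\in[0,T]$.

\smallskip
\underline{Step 3: the equation of $V$.}
By \eqref{Theta},
\[
\pa_t\Theta+V\cdot\nabla\Theta=\curl E,\qquad E=\nu\nabla^\perp\Theta-\Theta(B+W)^\perp+R_1.
\]
This is the curl of the equation in \eqref{forced}. On the support of $\Theta$ we have $y\ge4$, so $|B|\le C\nu^{1/2}$ there by \eqref{bbound}. Proposition \ref{interior} and \eqref{Wsmall} now give
\[
\|E\|_{L^2(0,T;L^2)}\le C\big(\nu^{1/2}+\nu+e^{-\frac1{2\nu}}\big)\le C\nu^{1/2}.
\]
The other requirements on $V$ are in Proposition \ref{interior}(1). \qed

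\section{Construction of the vorticity near the boundary}\label{near}

Here we prove Proposition \ref{layer}. The time $T_1\le1$ is fixed at the end, and no constant depends on it. Note that $\ell\le1$.

\subsection{Functional spaces}

For a function or measure $\mu$ on $\R$ and $\lambda\ge1$, let
\[
|\mu|_\lambda=\int_\R e^{\lambda y}\,d|\mu|(y),\qquad\text{so that}\qquad |\mu*\mu'|_\lambda\le|\mu|_\lambda|\mu'|_\lambda.
\]
For a function on $\R_+$ we integrate over $\R_+$ only. Define the majorants
\[
a(t,\xi)=\jx^{-2}e^{-(1-t/T_1)|\xi|},\qquad w(t,\xi,\lambda)=a(t,\xi)\,e^{2\nu t\lambda^2},
\]
and the norms
\[
\|f\|_Y=\sup\frac{|f_\xi(t)|_\lambda}{w(t,\xi,\lambda)},\qquad
\|b\|_X=\sup\frac{\jx|b_\xi(t)|_\lambda+(\ell+\ell^2\lambda)|\pa_yb_\xi(t)|_\lambda}{w(t,\xi,\lambda)}.
\]
The suprema are over $0<t\le T_1$, $\xi\ne0$ and $\lambda\ge1$. Let $X$ and $Y$ be the corresponding Banach spaces of real functions on $(0,T_1]\times\R^2_+$. The freedom to vary $\lambda$ gives both the conormal derivative and the Gaussian decay.

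\begin{lemma}\label{emb}
For $b\in X$,
\[
\|y\pa_yb\|_Y\le C\|b\|_X,\qquad |b_\xi(t,y)|\le C\|b\|_X\,\jx^{-2}\ell^{-1}e^{-\frac{y^2}{8\ell^2}}.
\]
\end{lemma}

\begin{proof}
The inequality $r\le e^r$ with $r=y/\ell-4\ell\lambda$ reads $y\le4\ell^2\lambda+\ell e^{-4\ell\lambda}e^{y/\ell}$. Since $w(t,\xi,\lambda+1/\ell)=e^{4\ell\lambda+2}w(t,\xi,\lambda)$, we get
\[
|y\pa_yb_\xi|_\lambda\le4\ell^2\lambda|\pa_yb_\xi|_\lambda+\ell e^{-4\ell\lambda}|\pa_yb_\xi|_{\lambda+1/\ell}\le(4+e^2)\|b\|_X\,w(t,\xi,\lambda).
\]
For the second bound, we integrate $\pa_yb_\xi$ from $y$ to $\infty$:
\[
|b_\xi(t,y)|\le e^{-\lambda y}|\pa_yb_\xi|_\lambda\le\|b\|_X\jx^{-2}\ell^{-1}e^{2\ell^2\lambda^2-\lambda y}.
\]
For $\lambda=1+y/(4\ell^2)$ the exponent equals $2\ell^2-y^2/(8\ell^2)$.
\end{proof}

\subsection{The linear problem}

\begin{lemma}\label{lin}
There are $b^0\in X$ and a linear map $S:Y\to X$ with
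\[
\|b^0\|_X\le C,\qquad \|Sf\|_X\le CT_1\|f\|_Y,
\]
such that $b=b^0+Sf$ satisfies $(\pa_t-\nu\Delta)b=f$ in $(0,T_1)\times\R^2_+$ and $(V+Kb)|_{y=0}=0$.
\end{lemma}

\begin{proof}
\underline{Step 1: a representation formula.}
Fix $\xi\ne0$ and put
\[
k=|\xi|,\qquad G_\tau(y)=(4\pi\tau)^{-1/2}e^{-\frac{y^2}{4\tau}},\qquad P_t=e^{-\nu k^2t}G_{\nu t}.
\]
Let $H$ be the indicator function of $\{y<0\}$. Let $\tilde f$ be the odd function of $y\in\R$ given by
\[
\tilde f(t,y)=\int_y^\infty e^{-k(z-y)}f_\xi(t,z)\,dz\qquad\text{for }y>0.
\]
Then $(k-\pa_y)\tilde f=f_\xi$ for $y>0$. With convolutions taken on $\R$, set
\[
g(t)=-2h_\xi(0)\,P_t*H+\int_0^tP_{t-s}*\Big(\tilde f(s)-2\big(h_\xi'(s)+\nu k^2h_\xi(s)\big)H\Big)ds.
\]
The function $g$ is bounded and solves $(\pa_t+\nu k^2-\nu\pa_y^2)g=\tilde f$ for $y>0$. Since $\tilde f$ is odd and $(P_t*H)(0)=\frac12e^{-\nu k^2t}$,
\[
g(t,0)=-e^{-\nu k^2t}h_\xi(0)-\int_0^t\pa_s\big(e^{-\nu k^2(t-s)}h_\xi(s)\big)ds=-h_\xi(t).
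\]
Define $b_\xi=(k-\pa_y)g$ for $y>0$. Then $(\pa_t+\nu k^2-\nu\pa_y^2)b_\xi=f_\xi$, and by \eqref{BS2},
\[
(Kb)_{1,\xi}(t,0)=\int_0^\infty e^{-ky}(k-\pa_y)g\,dy=g(t,0)=-h_\xi(t).
\]
The normal components of $V$ and $Kb$ vanish on $y=0$, so the boundary condition holds.

Let $m=(k-\pa_y)H=kH+\delta_0$. We have found $b=b^0+Sf$, where
\begin{align*}
(Sf)_\xi(t)&=\int_0^tP_{t-s}*(k-\pa_y)\tilde f(s)\,ds,\\
b^0_\xi(t)&=-2h_\xi(0)\,P_t*m-2\int_0^t\big(h_\xi'(s)+\nu k^2h_\xi(s)\big)P_{t-s}*m\,ds.
\end{align*}

\underline{Step 2: the sources.}
Both $k\|\tilde f\|_{L^1(\R_+)}$ and $|\tilde f(0+)|$ are at most $\|f_\xi\|_{L^1(\R_+)}$. The part of the measure $(k-\pa_y)\tilde f$ carried by $\{y\le0\}$ is
\[
\big(f_\xi(-y)-2k\tilde f(-y)\big)H-2\tilde f(0+)\delta_0,
\]
and has total variation at most $5\|f_\xi\|_{L^1(\R_+)}$. Hence
\[
|(k-\pa_y)\tilde f(s)|_\lambda\le6|f_\xi(s)|_\lambda\le6\|f\|_Y\,w(s),
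\]
where we omit the arguments $\xi,\lambda$ of $w$. Next, $|m|_\lambda=1+k/\lambda\le\jx$, so \eqref{Van} gives
\begin{equation}\label{hsource}
|h_\xi'(s)+\nu k^2h_\xi(s)|\,|m|_\lambda\le Cw(s),\qquad |h_\xi(0)|\,|m|_\lambda\le C\jx^{-1}a(t,\xi).
\end{equation}

\underline{Step 3: the gain of derivatives.}
We have $|G_\tau|_\lambda=e^{\tau\lambda^2}$ and $|G_\tau'|\le C\tau^{-1/2}G_{3\tau/2}$. Therefore
\begin{equation}\label{heat}
|P_\tau|_\lambda\le e^{\nu\tau\lambda^2},\qquad |\pa_yP_\tau|_\lambda\le C(\nu\tau)^{-1/2}e^{\frac32\nu\tau\lambda^2}.
\end{equation}
Suppose that $|\mu(s)|_\lambda\le w(s)$, and let $\phi=\int_0^tP_{t-s}*\mu(s)\,ds$. Since $w(t-\tau)=w(t)e^{-\tau k/T_1-2\nu\tau\lambda^2}$, we find
\begin{align*}
\jx|\phi|_\lambda&\le w(t)\int_0^t(1+k)e^{-\tau k/T_1}d\tau\le2T_1w(t),\\
|\pa_y\phi|_\lambda&\le Cw(t)\int_0^t\frac{e^{-\nu\tau\lambda^2/2}}{\sqrt{\nu\tau}}\,d\tau
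\le Cw(t)\min\Big\{\frac t\ell,\frac t{\ell^2\lambda}\Big\}\le\frac{CT_1w(t)}{\ell+\ell^2\lambda}.
\end{align*}
By Step 2, this bounds $Sf$ and the integral term of $b^0$ in $X$. For the remaining term $\phi^0=h_\xi(0)P_t*m$, the bounds \eqref{hsource} and \eqref{heat} give
\[
\jx|\phi^0|_\lambda+(\ell+\ell^2\lambda)|\pa_y\phi^0|_\lambda\le C(1+\ell\lambda)e^{\frac32\ell^2\lambda^2}a(t,\xi)\le Cw(t).\qedhere
\]
\end{proof}

\subsection{The transport term}

\begin{lemma}\label{prod}
For $b,c\in X$,
\[
\|\chi V\cdot\nabla b\|_Y\le C\|b\|_X,\qquad \|\chi\,(Kc)\cdot\nabla b\|_Y\le C\|c\|_X\|b\|_X.
\]
\end{lemma}

\begin{proof}
We have $a*_\xi a\le Ca$, because $|\xi|\le|\xi-\xi'|+|\xi'|$ and $\langle\cdot\rangle^{-2}*\langle\cdot\rangle^{-2}\le C\langle\cdot\rangle^{-2}$. Suppose that a vector field $Z$ satisfies
\begin{equation}\label{coef}
|Z_{1,\xi}(t,y)|+y^{-1}|Z_{2,\xi}(t,y)|\le Na(t,\xi)\qquad\text{for }0<y\le2.
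\end{equation}
Writing $Z\cdot\nabla b=Z_1\pa_xb+(Z_2/y)\,y\pa_yb$ and using Lemma \ref{emb}, we obtain
\[
|(\chi Z\cdot\nabla b)_\xi|_\lambda\le N\int_\R a(t,\xi-\xi')\big(|\xi'|\,|b_{\xi'}|_\lambda+|y\pa_yb_{\xi'}|_\lambda\big)d\xi'\le CN\|b\|_X\,w(t,\xi,\lambda).
\]
For $Z=V$, \eqref{coef} holds with $N=C$ by \eqref{Van}. For $Z=Kc$, Lemma \ref{BS} bounds the left side of \eqref{coef} by $\jx\|c_\xi\|_{L^1(\R_+)}$. This is at most $e^2\|c\|_X\,a(t,\xi)$, as one sees by taking $\lambda=1$ in the norm.
\end{proof}

\subsection{Proof of Proposition \ref{layer}}

Let $\rho\ge1$ be a bound for $\|b^0\|_X$ depending only on $\omega_0$. On the ball $\|b\|_X\le2\rho$, consider the map
\[
\Phi(b)=b^0-S\big(\chi(V+Kb)\cdot\nabla b\big).
\]
By Lemmas \ref{lin} and \ref{prod},
\[
\|\Phi(b)\|_X\le\rho+CT_1\rho^2,\qquad \|\Phi(b)-\Phi(c)\|_X\le CT_1\rho\|b-c\|_X.
\]
Fix $T_1$ with $CT_1\rho\le\frac12$. Then $\Phi$ is a contraction of the ball, and its fixed point $b$ solves \eqref{beq}. By Lemma \ref{emb} and \eqref{BS1},
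\[
|b_\xi(t,y)|\le\frac{C}{\jx^2\ell}e^{-\frac{y^2}{8\ell^2}},\qquad
|B_\xi(t,y)|\le C\int_0^\infty\min\Big\{1,\frac zy\Big\}|b_\xi(t,z)|\,dz\le\frac C{\jx^2}\min\Big\{1,\frac\ell y\Big\}.
\]
Since $\jx^{-2}\in L^1(\R)\cap L^2(\R)$, this gives \eqref{bbound}. \qed

\section{Estimates of the interior vorticity}\label{away}

\begin{proof}[Proof of Proposition \ref{interior}]
(1) For fixed $\nu$, the drift $U$ is divergence free and bounded on $(0,1)\times\R^2_+$, by (F1). So the linear problem \eqref{theta} has a unique solution $\theta\in L^2(0,1;H^1_0)$ with $(1+y)\theta\in C([0,1];L^2)$. It obeys the usual $L^q$ and energy bounds, which do not involve the size of the drift:
\[
\|\theta(t)\|_{L^q}\le\|\omega_0\|_{L^q}\quad(1\le q\le\infty),\qquad 2\nu\int_0^1\|\nabla\theta\|_{L^2}^2\,dt\le\|\omega_0\|_{L^2}^2.
\]
As $\eta\omega_0=\omega_0$, part (1) follows from (F4).

\smallskip
(2) Since $\Theta$ vanishes for $y\le4$, Lemma \ref{BS} gives, for $0<y\le2$,
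\[
|h_\xi|+|V_{1,\xi}(y)|+y^{-1}|V_{2,\xi}(y)|\le(2+|\xi|)e^{-2|\xi|}\|\theta\|_{L^1}.
\]
It also gives $h_\xi=\int_{\R^2_+}\varphi\,\theta\,dxdy$ with $\varphi=\eta(y)e^{-ix\xi-|\xi|y}$. The function $\varphi$ vanishes near the wall and is bounded with all its derivatives, while $\theta,U\theta\in L^\infty(0,1;L^1)$. We may therefore test \eqref{theta} with $\varphi$, and obtain
\[
|h_\xi'|=\Big|\int_{\R^2_+}(U\cdot\nabla\varphi+\nu\Delta\varphi)\,\theta\,dxdy\Big|
\le C\jx^2e^{-4|\xi|}\big(\|U\|_{L^2}\|\theta\|_{L^2}+\|\theta\|_{L^1}\big).
\]
Since $\|U\|_{L^2}\le\|U_0\|_{L^2}$, this proves \eqref{Van}.

\smallskip
(3) Let $\psi(y)=(6-y)_+/\nu$. Testing \eqref{theta} with $e^{2\psi}\theta$ gives
\begin{align*}
\frac12\frac d{dt}\|e^\psi\theta\|_{L^2}^2
&=\int_{\R^2_+} e^{2\psi}\big(v\psi'\theta^2-\nu|\nabla\theta|^2-2\nu\psi'\theta\,\pa_y\theta\big)\,dxdy\\
&\le\int_{\R^2_+} e^{2\psi}\big(v\psi'+\nu(\psi')^2\big)\theta^2\,dxdy\le\frac{M+1}\nu\|e^\psi\theta\|_{L^2}^2.
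\end{align*}
Now $\psi=0$ on $\supp\omega_0$, and $\psi\ge1/\nu$ for $y\le5$. Hence
\[
\|\theta(t)\|_{L^2(y\le5)}\le e^{\frac{(M+1)t-1}\nu}\|\omega_0\|_{L^2}\le Ce^{-\frac1{2\nu}}.
\]
Finally, $\|R_1\|_{L^2}\le C(1+M)\|\theta\|_{L^2(y\le5)}$, because $\eta'$ is supported in $[4,5]$.
\end{proof}

\appendix

\section{Classical facts and the Biot-Savart law}\label{app}

We have used the following standard results.

\begin{itemize}
\item[(F1)] For $U_0\in L^2_\sigma\cap L^\infty$ and fixed $\nu>0$, the system \eqref{NS} has a unique Leray solution $U\in C([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);H^1_0)$. It satisfies $\|U(t)\|_{L^2}\le\|U_0\|_{L^2}$ and is regular for $t>0$; in particular $U\in C((0,\infty);L^\infty)$. See \cite{Sohr}. By the local theory for bounded data \cite{DHP,BJ,MMP},
\[
\limsup_{t\to0}\|U(t)\|_{L^\infty}\le c_0\|U_0\|_{L^\infty}.
\]
The constant $c_0$ is absolute, because $U(\nu t,\nu x,\nu y)$ solves the system with viscosity $1$. No information on the length of the initial time interval is used.

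\item[(F2)] The Stokes semigroup of the half-plane satisfies, for $0<\tau\le1$,
\[
\|e^{-\tau A}\PP F\|_{H^1}+\|e^{-\tau A}\PP F\|_{L^\infty}\le C\tau^{-1/2}\|F\|_{L^2}.
\]
See \cite{Ukai,BM}.

\item[(F3)] For $\omega_0\in L^\infty_c$, the Yudovich solution of \eqref{Euler} satisfies $\|U^e(t)\|_{L^2\cap L^\infty}\le C$ and $\|\nabla U^e(t)\|_{L^q}\le Cq$ for $2\le q<\infty$. This follows from the result in the whole plane \cite{Yud,MB} by odd reflection of the vorticity.

\item[(F4)] If $(1+y)f\in L^2$, then $Kf\in L^2_\sigma\cap H^1$ and $\curl Kf=f$. Moreover,
\[
\|Kf\|_{L^2}\le2\|yf\|_{L^2},\qquad \|\nabla Kf\|_{L^2}\le C\|f\|_{L^2},\qquad \|Kf\|_{L^\infty}\le C\|f\|_{L^1\cap L^\infty}.
\]
The first bound is the dual form of Hardy's inequality. The other two follow from their whole-plane versions \cite{MB} by odd reflection.
\end{itemize}

\begin{lemma}\label{BS}
Let $Z=Kf$ and $k=|\xi|>0$. Then, for $j=1,2$,
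\begin{gather}
|Z_{j,\xi}(y)|\le\int_0^\infty\min\Big\{e^{-k|y-z|},\frac{2z}y\Big\}|f_\xi(z)|\,dz,\label{BS1}\\
Z_{1,\xi}(0)=\int_0^\infty e^{-kz}f_\xi(z)\,dz,\qquad |Z_{2,\xi}(y)|\le ky\sup_{0<z<y}|Z_{1,\xi}(z)|.\label{BS2}
\end{gather}
\end{lemma}

\begin{proof}
The Dirichlet Green function of $\pa_y^2-k^2$ on $\R_+$ is $\frac1{2k}(e^{-k(y+z)}-e^{-k|y-z|})$. So $Z_{1,\xi}$ and $Z_{2,\xi}$ are the integrals of $f_\xi(z)$ against
\[
\frac12\big(e^{-k(y+z)}-\sgn(y-z)e^{-k|y-z|}\big)\qquad\text{and}\qquad\frac{i\xi}{2k}\big(e^{-k(y+z)}-e^{-k|y-z|}\big).
\]
Both kernels are bounded by $e^{-k|y-z|}$, which is at most $2z/y$ when $z\ge y/2$. When $z<y/2$, their modulus is $\frac12e^{-k(y-z)}(1-e^{-2kz})\le kze^{-ky/2}\le2z/y$. This proves \eqref{BS1}. Setting $y=0$ gives the first part of \eqref{BS2}. The second part follows from $\pa_yZ_{2,\xi}=-i\xi Z_{1,\xi}$ and $Z_{2,\xi}(0)=0$.
\end{proof}

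\end{document}
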